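\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=4cm,bottom=4cm]{geometry}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\mf}{\mathscr{F}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mt}{\mathbb{T}^d}
\newcommand{\ml}{\mathbb{L}^2}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Quasilinear parabolic SPDEs: an elementary proof]{Quasilinear parabolic stochastic partial differential equations: an elementary proof of existence and uniqueness}
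\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hofmanov\'a and Zhang on the well-posedness of quasilinear parabolic SPDEs. Truncating the gradient turns the equation into a contractive perturbation of the heat equation, and one $L^1$ estimate yields both the convergence of the truncations and uniqueness. The proof uses neither regularity theory nor stochastic compactness, and it applies to all square integrable initial data.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35K59}
\keywords{Quasilinear stochastic partial differential equations, pathwise solutions, gradient truncation, $L^1$ contraction}


\maketitle

\section{Introduction}

This paper is about the stochastic convection-diffusion equation
\begin{equation}\label{eq}
\begin{split}
\dif u+\diver(B(u))\,\dif t&=\diver(A(u)\nabla u)\,\dif t+\sigma(u)\,\dif W,\quad x\in\mt,\ t\in[0,T],\\
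u(0)&=u_0.
\end{split}
\end{equation}
The unknown $u$ is scalar, $W$ is a cylindrical Wiener process, the coefficients are Lipschitz, and the matrix $A$ is bounded and uniformly elliptic. Such equations describe, for example, randomly forced flows in porous media. We look for solutions in the sense of distributions, on a prescribed stochastic basis and with a prescribed noise. Two things stand in the way. Since $A$ depends on $u$, the drift is in general not monotone. Moreover, the energy estimate gives no strong compactness in the probability variable.

The known proofs deal with this in two ways. The first constructs a martingale solution by stochastic compactness, proves pathwise uniqueness, and returns to the given basis by a theorem of Yamada--Watanabe type. This is the route of Debussche, Hofmanov\'a and Vovelle \cite{DHV}, who allow degenerate diffusion. It is also that of R\"ockner, Shang and Zhang \cite{RSZ} in an abstract setting based on pseudo-monotonicity, and of Bechtel and Theewis \cite{BT} for equations on domains with gradient noise. The second way, due to Hofmanov\'a and Zhang \cite{HZ}, stays on the given basis. They smooth $A(u)$, solve the resulting equation by the theory of locally monotone operators \cite{LR}, and show that the approximations converge in $L^2(\mt)$. The last step needs a uniform $L^\infty$ bound on their gradients. This comes from the regularity theory of \cite{DDMH}, which rests on De Giorgi--Nash--Moser and Schauder estimates and requires $C^{1+l}$ initial data and an additional hypothesis on $\sigma$.

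We prove the main theorem of \cite{HZ} on the given basis, with the energy estimate as the only a priori bound. We write $A(u)\nabla u=K\nabla u+(A(u)-K\mathrm I)\nabla u$ for a large constant $K$, and truncate the last gradient at height $n$. Banach's fixed point theorem then gives a solution $u_n$. Wherever $|\nabla u_n|\leq n$ and $|\nabla u_m|\leq m$, the fluxes of $u_n$ and $u_m$ are those of \eqref{eq}, so the usual $L^1$ uniqueness computation applies. The key observation is that on the remaining set the squares $|\nabla u_n|^2$ and $|\nabla u_m|^2$ have the good sign, and only the product $|\nabla u_n|\,|\nabla u_m|$ survives as an error. Being bilinear, this error disappears by weak convergence if we let first $m$ and then $n$ tend to infinity. Hence no higher integrability of the gradients is needed. The tools are finite-dimensional It\^o calculus, the contraction principle and weak compactness in Hilbert spaces.

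Several ingredients are borrowed. Testing with a convex approximation of the absolute value goes back to Yamada and Watanabe \cite{YW}, and it is how uniqueness for \eqref{eq} is proved in \cite{HZ} and \cite{BT}. Dareiotis, Gerencs\'er and Gess \cite{DGG} obtained existence from $L^1$ stability rather than from compactness, for entropy solutions of porous medium equations and by doubling the variables. Subtracting a large multiple of the identity to produce a contraction is Zarantonello's device \cite{Z}. Lemma \ref{lem:heat} on the heat equation is classical, see \cite{P,KR}, and its proof is included for completeness. Our contribution is to combine the gradient truncation with the bilinear error bound of Proposition \ref{prop:comp}.

\section{Mathematical framework}

\subsection{Notations}

Fix $T>0$, and let $\mt$ be the $d$-dimensional torus of volume one. We write $H=L^2(\mt)$, with inner product $\langle\cdot,\cdot\rangle$, and $H^1$ for the first order Sobolev space. The symbol $|\cdot|$ stands for the norm of $\mr^d$ or $\ell^2$, and for the operator norm of a matrix.

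The stochastic basis $(\Omega,\mf,(\mf_t),\p)$ satisfies the usual conditions. The set $Q=\Omega\times(0,T)\times\mt$ carries the finite measure $\p\otimes\dif t\otimes\dif x$. Let $\ml$ be the Hilbert space of predictable square integrable functions on $Q$, with values in $\mr$, $\mr^d$ or $\ell^2$ according to the context. Its inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Finally, $X$ is the Hilbert space of real-valued $v\in\ml$ with $\nabla v\in\ml$, normed by $\|v\|_X^2=\|v\|^2+\|\nabla v\|^2$.

\subsection{Hypotheses}\label{hypo}

The noise is given by independent $(\mf_t)$-Brownian motions $(\beta_k)_{k\geq1}$, and $g\,\dif W$ means $\sum_kg_k\,\dif\beta_k$ for $\ell^2$-valued $g$. We assume that
$$A:\mr\to\mr^{d\times d},\qquad B:\mr\to\mr^d,\qquad\sigma=(\sigma_k)_{k\geq1}:\mr\to\ell^2$$
are Lipschitz with constant $L$, and that for some $0<\delta\leq\Lambda$
\begin{equation}\label{ell}
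A(y)\xi\cdot\xi\geq\delta|\xi|^2,\qquad|A(y)|\leq\Lambda,\qquad y\in\mr,\ \xi\in\mr^d.
\end{equation}
The matrix $A$ need not be symmetric. Initial data belong to $L^2(\Omega,\mf_0;H)$. The letter $C$ denotes constants that depend only on $T$ and the coefficients.

The hypotheses of \cite{HZ} imply ours. There $A$ and $B$ are also $C^1$, the initial datum has all moments in $C^{1+l}(\mt)$, and $\sigma$ satisfies in addition the condition $(H_{a,r})$ of \cite{DDMH}. Of the latter we retain only the consequence $\sigma(0)\in\ell^2$. The notion of solution is the same as in \cite{HZ}.

\begin{definition}\label{def}
A solution to \eqref{eq} is an adapted process $u$ with continuous paths in $H$ such that $u\in X$ and, for every $\zeta\in C^\infty(\mt)$ and $t\in[0,T]$, almost surely
$$\langle u(t),\zeta\rangle=\langle u_0,\zeta\rangle-\int_0^t\langle A(u)\nabla u-B(u),\nabla\zeta\rangle\,\dif s+\sum_k\int_0^t\langle\sigma_k(u),\zeta\rangle\,\dif\beta_k.$$
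\end{definition}

Solutions to the other divergence form equations below are defined in the same way.

\section{Existence and uniqueness}

Put $K=\Lambda^2/\delta$ and $D(y)=A(y)-K\mathrm I$. By \eqref{ell},
$$|D(y)\xi|^2\leq(\Lambda^2-2K\delta+K^2)|\xi|^2=(K^2-\Lambda^2)|\xi|^2.$$
Thus $|D(y)|\leq\kappa$, where $\kappa:=(K^2-\Lambda^2)^{1/2}<K$. For $n\in\mn$ let $\pi_n$ be the nearest point projection of $\mr^d$ onto the closed ball $\{|\xi|\leq n\}$, and let $\pi_\infty$ be the identity. For $n\in\mn\cup\{\infty\}$ define
$$f_n(y,\xi)=D(y)\pi_n\xi-B(y),$$
and consider the equation
\begin{equation}\label{eqn}\tag{$E_n$}
\dif u=\diver\big(K\nabla u+f_n(u,\nabla u)\big)\,\dif t+\sigma(u)\,\dif W,\qquad u(0)=u_0.
\end{equation}
Note that $(E_\infty)$ is \eqref{eq}. Since $\pi_n$ is $1$-Lipschitz, for all $y,z\in\mr$ and $\xi,\eta\in\mr^d$ we have
\begin{equation}\label{lip}
|f_n(y,\xi)-f_n(z,\eta)|\leq\kappa|\xi-\eta|+L(1+|\pi_n\eta|)|y-z|.
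\end{equation}

We first record what we need about the heat equation. For $\lambda>0$, an equivalent norm on $X$ is given by
$$[v]_\lambda^2=\int_Qe^{-\lambda t}\big(\lambda|v|^2+K|\nabla v|^2\big).$$

\begin{lemma}\label{lem:heat}
For $f,g\in\ml$, the equation $\dif u=\diver(K\nabla u+f)\,\dif t+g\,\dif W$, $u(0)=u_0$, has a unique solution $u=S(u_0,f,g)$. The map $S$ is linear, and for all $\lambda>0$
\begin{gather}
\E\sup_{t\leq T}\|u(t)\|_H^2+\|u\|_X^2\leq C\big(\E\|u_0\|_H^2+\|f\|^2+\|g\|^2\big),\label{sup}\\
[u]_\lambda^2\leq\E\|u_0\|_H^2+\int_Qe^{-\lambda t}\big(K^{-1}|f|^2+|g|^2\big).\label{weight}
\end{gather}
If $\varphi\in C^2(\mr)$ and $\varphi''$ is bounded, then for all $t\in[0,T]$
\begin{equation}\label{ito}
\E\int_{\mt}\big(\varphi(u(t))-\varphi(u_0)\big)=\E\int_0^t\!\!\int_{\mt}\varphi''(u)\Big(\tfrac12|g|^2-K|\nabla u|^2-f\cdot\nabla u\Big).
\end{equation}
\end{lemma}

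\begin{proof}
Suppose first that $u_0,f,g$ are trigonometric polynomials in $x$ of degree at most $N$. Among such polynomials the equation is a finite-dimensional linear SDE, which has a unique solution, and $\E\sup_t\|u(t)\|_H^2<\infty$. It\^o's formula and an integration by parts give \eqref{ito} without the expectations and with the additional martingale $M_t=\sum_k\int_0^t\langle\varphi'(u),g_k\rangle\,\dif\beta_k$ on the right. For $\varphi(y)=y^2$ we have
\begin{equation}\label{young}
\varphi''(u)\Big(\tfrac12|g|^2-K|\nabla u|^2-f\cdot\nabla u\Big)\leq K^{-1}|f|^2+|g|^2-K|\nabla u|^2,
\end{equation}
and $\E\sup_t|M_t|\leq\frac12\E\sup_t\|u(t)\|_H^2+C\|g\|^2$ by the Burkholder--Davis--Gundy inequality. This gives \eqref{sup}.

For general data, let $P_N$ be the Fourier projection onto degree at most $N$, and let $u^N$ correspond to $(P_Nu_0,P_Nf,P_Ng)$. By \eqref{sup} applied to differences, $u^N$ converges in $X\cap L^2(\Omega;C([0,T];H))$. The limit is a solution and satisfies \eqref{sup}. Any solution $u$ has $P_Nu=u^N$, which proves uniqueness and linearity. Identity \eqref{ito} passes to the limit because $\varphi''(u^N)\to\varphi''(u)$ boundedly in measure, while the bracket converges in $L^1(Q)$. Finally, by \eqref{ito} and \eqref{young}, the function $\E\|u(t)\|_H^2$ is absolutely continuous, with derivative at most $\E\int_{\mt}(K^{-1}|f|^2+|g|^2-K|\nabla u|^2)$. Multiplying by $e^{-\lambda t}$ and integrating gives \eqref{weight}.
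\end{proof}

\begin{theorem}\label{thm:approx}
For each $n\in\mn$, equation \eqref{eqn} has a unique solution $u_n$, and
\begin{equation}\label{unif}
\sup_n\|u_n\|_X^2\leq C\big(1+\E\|u_0\|_H^2\big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\theta\in(\kappa^2/K^2,1)$. By \eqref{lip} and Young's inequality, there is $\lambda_n>0$ such that
$$K^{-1}|f_n(y,\xi)-f_n(z,\eta)|^2+|\sigma(y)-\sigma(z)|^2\leq\theta\big(\lambda_n|y-z|^2+K|\xi-\eta|^2\big).$$
By \eqref{weight}, the map $v\mapsto S(u_0,f_n(v,\nabla v),\sigma(v))$ is therefore a contraction of $(X,[\,\cdot\,]_{\lambda_n})$. Its fixed point is $u_n$. Taking $(z,\eta)=(0,0)$ in \eqref{lip}, we find in the same way a number $\lambda>0$, now independent of $n$, such that
\begin{equation}\label{growth}
K^{-1}|f_n(y,\xi)|^2+|\sigma(y)|^2\leq\theta\big(\lambda|y|^2+K|\xi|^2\big)+C,\qquad n\in\mn\cup\{\infty\}.
\end{equation}
Then \eqref{weight} gives $[u_n]_\lambda^2\leq\E\|u_0\|_H^2+\theta[u_n]_\lambda^2+C$, and \eqref{unif} follows.
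\end{proof}

The next estimate compares two truncation levels. The point is that its last term contains no square of a gradient.

\begin{proposition}\label{prop:comp}
Let $n,m\in\mn\cup\{\infty\}$, and let $u$ and $v$ solve $(E_n)$ and $(E_m)$ with initial data $u_0$ and $v_0$. Then for all $\eps>0$ and $t\in[0,T]$
\begin{equation}\label{comp}
\begin{split}
\E\|u(t)-v(t)\|_{L^1}&\leq\E\|u_0-v_0\|_{L^1}+C\eps\big(1+\|\nabla v\|^2\big)\\
&\quad+\frac{4\kappa}{\eps}\int_Q|\nabla u|\,|\nabla v|\big(\ind_{|\nabla u|>n}+\ind_{|\nabla v|>m}\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $w=u-v$, $f=f_n(u,\nabla u)-f_m(v,\nabla v)$ and $g=\sigma(u)-\sigma(v)$, so that $w=S(u_0-v_0,f,g)$. Let $R$ be the integrand of the last term in \eqref{comp}. We claim that a.e.\ on $Q$
\begin{equation}\label{key}
|f|\,|\nabla w|\leq\kappa|\nabla w|^2+L(1+|\nabla v|)|w|\,|\nabla w|+4\kappa R.
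\end{equation}
At points where $|\nabla u|\leq n$ and $|\nabla v|\leq m$, both truncations are inactive, and \eqref{key} follows from \eqref{lip} for $f_\infty$. At all other points $R\geq|\nabla u|\,|\nabla v|$, and we use the crude bound $|f|\leq\kappa(|\nabla u|+|\nabla v|)+L|w|$. It gives \eqref{key} because
$$(|\nabla u|+|\nabla v|)\,|\nabla w|\leq(|\nabla u|+|\nabla v|)^2\leq|\nabla w|^2+4|\nabla u|\,|\nabla v|.$$

Since $\kappa<K$ and $|g|\leq L|w|$, Young's inequality turns \eqref{key} into
$$\tfrac12|g|^2-K|\nabla w|^2-f\cdot\nabla w\leq C(1+|\nabla v|^2)\,w^2+4\kappa R.$$
Insert this in \eqref{ito} for $w$, with $\varphi(y)=(y^2+\eps^2)^{1/2}$. Here $\varphi''(y)=\eps^2(y^2+\eps^2)^{-3/2}$, so
$$|y|\leq\varphi(y)\leq|y|+\eps,\qquad0\leq\varphi''(y)\leq\eps^{-1},\qquad y^2\varphi''(y)\leq\eps,$$
and \eqref{comp} follows.
\end{proof}

We come to the main result, which contains \cite[Theorem 3.4]{HZ}.

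\begin{theorem}\label{thm:main}
Assume the hypotheses of Subsection \ref{hypo}. For every $u_0\in L^2(\Omega,\mf_0;H)$, equation \eqref{eq} has exactly one solution $u$, and
\begin{equation}\label{energy}
\E\sup_{0\leq t\leq T}\|u(t)\|_H^2+\int_0^T\E\|u(t)\|_{H^1}^2\,\dif t\leq C\big(1+\E\|u_0\|_H^2\big).
\end{equation}
\end{theorem}

\begin{proof}
We begin with existence. Let $u_n$ be given by Theorem \ref{thm:approx}, and set
$$p_n=|\nabla u_n|,\qquad q_n=p_n\ind_{p_n>n}.$$
By \eqref{unif}, the sequence $p_n$ is bounded in $\ml$, so the measure of $\{p_n>n\}$ tends to zero. Hence $|(q_n,\psi)|\leq\|p_n\|\,\|\psi\ind_{p_n>n}\|\to0$ for every $\psi\in\ml$. Along a subsequence, to which all indices are restricted from now on, we thus have the weak convergences
$$u_n\rightharpoonup u\ \text{ in }X,\qquad p_n\rightharpoonup p\ \text{ in }\ml,\qquad q_n\rightharpoonup0\ \text{ in }\ml.$$

Integrating \eqref{comp} in time and using \eqref{unif}, we obtain
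$$\|u_n-u_m\|_{L^1(Q)}\leq C_0\eps+\frac{C_0}{\eps}\big[(q_n,p_m)+(p_n,q_m)\big],$$
with $C_0$ independent of $n$, $m$ and $\eps$. Fix $n$ and let $m\to\infty$. Since the $L^1(Q)$ norm is weakly lower semicontinuous on $\ml$,
$$\|u_n-u\|_{L^1(Q)}\leq C_0\eps+\frac{C_0}{\eps}\,(q_n,p).$$
Now let $n\to\infty$ and then $\eps\to0$. This shows that $u_n\to u$ strongly in $L^1(Q)$.

It remains to identify $u$. The sequences $B(u_n)$ and $\sigma(u_n)$ are bounded in $\ml$ and converge in $L^1(Q)$ to $B(u)$ and $\sigma(u)$. They therefore converge weakly in $\ml$. Next, $|\pi_n\nabla u_n-\nabla u_n|\leq q_n$ and $q_n\rightharpoonup0$, so $\pi_n\nabla u_n\rightharpoonup\nabla u$ in $\ml$. The matrices $D(u_n)$ are bounded and tend to $D(u)$ in measure. Hence $D(u_n)^{\top}\psi\to D(u)^{\top}\psi$ strongly for every $\psi\in\ml$, and
$$\big(D(u_n)\pi_n\nabla u_n,\psi\big)=\big(\pi_n\nabla u_n,D(u_n)^{\top}\psi\big)\longrightarrow\big(D(u)\nabla u,\psi\big).$$
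Altogether, $f_n(u_n,\nabla u_n)\rightharpoonup f_\infty(u,\nabla u)$ in $\ml$. By \eqref{sup}, $S$ is a bounded linear map into $X$, and so it is weakly continuous. Passing to the limit in $u_n=S(u_0,f_n(u_n,\nabla u_n),\sigma(u_n))$ yields
$$u=S\big(u_0,f_\infty(u,\nabla u),\sigma(u)\big)\quad\text{in }X.$$
The right-hand side is thus an adapted version of $u$ with continuous paths in $H$, and it solves \eqref{eq}. The bound \eqref{unif} is inherited by the weak limit $u$, so \eqref{energy} follows from \eqref{sup} and \eqref{growth}.

For uniqueness, let $u$ and $v$ be any solutions to \eqref{eq}, with initial data $u_0$ and $v_0$. Apply Proposition \ref{prop:comp} with $n=m=\infty$. The last term in \eqref{comp} vanishes, and letting $\eps\to0$ gives
$$\E\|u(t)-v(t)\|_{L^1}\leq\E\|u_0-v_0\|_{L^1},\qquad t\in[0,T].$$
If $u_0=v_0$, the continuity of the paths shows that $u$ and $v$ are indistinguishable.
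\end{proof}

Since $T$ is arbitrary, uniqueness also allows the solutions to be patched into one solution on $[0,\infty)$.

\end{document}
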